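\documentclass[letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dfn}[1]{{\bf #1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}

\title[Rational and single-size free Grothendieck theorems]
{The free Grothendieck theorem for rational mappings and for a single matrix size}
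\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Augat proved that a polynomial mapping in freely noncommuting variables which is injective on matrices of every size has a free polynomial inverse. We strengthen this theorem in two ways. First, a free \emph{rational} mapping has a free rational inverse if and only if it is injective on an open dense set of matrix tuples closed under direct sums. Second, a free polynomial mapping $p$ with $\sum_i(\deg p_i-1)<2m$ has a free polynomial inverse as soon as it is injective on matrices of the \emph{single} size $m+1$, and this size is best possible for every $m$. We also give an explicit bound for the degree of the inverse.
\end{abstract}

\maketitle

\section{Introduction}

An injective polynomial self-map of $\C^g$ is bijective and has a polynomial inverse \cite{Gro66,BCW82}. This article concerns the counterpart of that theorem in freely noncommuting variables $x=(x_1,\dots,x_g)$. A \dfn{free polynomial mapping} is a $g$-tuple $p$ of elements of the free algebra $F=\C\langle x\rangle$. It acts on $M_n(\C)^g$ for each $n$, and we write $M(\C)^g$ for the disjoint union of these spaces. Building on work of Pascoe \cite{Pas14}, Dicks and Lewin \cite{DL82} and Schofield \cite{Sch85}, Augat \cite{Aug19} proved the following.

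\begin{thmx}[Free Grothendieck Theorem]\label{thm:Augat}
A free polynomial mapping that is injective on $M_n(\C)^g$ for every $n$ has a free polynomial inverse.
\end{thmx}

We extend this theorem to rational mappings. For polynomial mappings we reduce its hypothesis to one matrix size.

Let $\D$ be the free skew field, whose elements are the free rational functions of $x$. A \dfn{free rational mapping} is a tuple $r\in\D^g$. It has a \dfn{free rational inverse} if $x_i\mapsto r_i$ extends to a $\C$-algebra automorphism $\rho$ of $\D$. The inverse is then $s=\rho^{-1}(x)$, and $s\circ r=x=r\circ s$. Since $r$ may have singularities, we must say where it is to be injective. Call a nonempty set $\Omega\subset M(\C)^g$ \dfn{large} if it is closed under direct sums and each $\Omega[n]=\Omega\cap M_n(\C)^g$ is either empty or open and dense in the Euclidean topology. The derivative of $r$ at $X$ is denoted $Dr(X)$. The two-sided Jacobian matrix $J_r$, a $g\times g$ matrix over $\D^e=\D\otimes_\C\D^{\op}$, is recalled in Section~\ref{sec:prelim}.

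\begin{restatable*}{theorem}{THMrational}\label{thm:rational}
For a free rational mapping $r$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $r$ is injective on some large subset of its domain;
\item $Dr(X)$ is nonsingular for all $X$ in some large subset of the domain;
\item $J_r$ is invertible over $\D^e$;
\item $r$ has a free rational inverse $s$.
\end{enumerate}
Moreover, if $r$ is injective on a large set $\Omega\subset\dom r$, then $r(X)\in\dom s$ and $s(r(X))=X$ for every $X\in\Omega$.
\end{restatable*}

In particular, a free rational mapping that is injective on its domain has a free rational inverse. Theorem~\ref{thm:Augat} is recovered by taking $\Omega=M(\C)^g$ (Remark~\ref{rem:recover}). None of openness, density and closure under direct sums can be omitted (Examples~\ref{ex:square} and \ref{ex:sylvester}). To the best of our recollection, the equivalence of (i), (iii) and (iv) was put forward as a conjecture by Augat in lectures; we do not have a printed reference for it.

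For a free polynomial mapping $p$ with nonconstant components, define the \dfn{excess}
\[
\eps(p)=\sum_{i=1}^g(\deg p_i-1).
\]

\begin{restatable*}{theorem}{THMsingle}\label{thm:single}
Let $m\ge1$ and let $p$ be a free polynomial mapping with nonconstant components and $\eps(p)<2m$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $p$ is injective on $M_{m+1}(\C)^g$;
\item $Dp(X)$ is nonsingular for every $X\in M_{m+1}(\C)^g$;
\item $p$ has a free polynomial inverse.
\end{enumerate}
For every $m$, the statement becomes false if $m+1$ is replaced by $m$.
\end{restatable*}

Pascoe \cite{Pas14} showed that a free polynomial mapping is injective on all sizes exactly when its derivative is nonsingular on all sizes. Theorem~\ref{thm:single} therefore sharpens his result as well. Other approaches to recognizing automorphisms of $F$ include Yagzhev's algorithm \cite{Yag80} and the use of polynomial identities by Belov-Kanel, Rowen and Yu \cite{BRY19}.

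\subsection{Matrices over $\D^e$}
An element of $\D^e$ can be evaluated at a pair $X,Y$ of matrix tuples, whose sizes need not agree. The main step toward Theorem~\ref{thm:rational} is that these evaluations detect invertibility.

\begin{restatable*}{theorem}{THMunits}\label{thm:units}
A square matrix $M$ over $\D^e$ is invertible if and only if there is a large set $\Omega$ such that $M(X,Y)$ is defined and invertible for all $X,Y\in\Omega$.
\end{restatable*}

We linearize $M$ in the first variable and treat the second copy of $\D$ as a skew field of coefficients. The hypothesis forces the determinant of the resulting pencil to split as a function of $X$ times a function of $Y$. We deduce that the coefficients of the pencil, suitably normalized, generate a finite-dimensional $\C$-algebra. For pencils with complex coefficients, the link between determinants and nilpotent ideals of the coefficient algebra is due to Klep and Vol\v{c}i\v{c} \cite{KV17}. We also use the established device of expanding about a matrix point \cite{Vol18,PV20,KV26}.

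\subsection{The degree of the inverse}
In commuting variables, the inverse of an automorphism of degree $d$ has degree at most $d^{g-1}$, by a theorem of Gabber \cite{BCW82}. For free polynomial mappings, the arXiv version of \cite{Aug19} states a bound linear in $d$. That bound fails for $g\ge3$ (Example~\ref{ex:triangular}), although this does not affect Theorem~\ref{thm:Augat}. We prove the following replacement.

\begin{restatable*}{theorem}{THMdegree}\label{thm:degree}
If $g\ge 2$ and a free polynomial mapping $p$ of degree $d$ has a free polynomial inverse $q$, then
\[
\deg q<4\,g^{(g-1)(d-1)/2}.
\]
\end{restatable*}

Unlike the first two theorems, this one is not claimed to be sharp. We have neither proved nor disproved the free analog $\deg q\le d^{g-1}$ of Gabber's bound.

\subsection{Reader's guide}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:units} proves the invertibility criterion, and Section~\ref{sec:rational} applies it to rational mappings. Sections~\ref{sec:single} and \ref{sec:degree} treat polynomial mappings and can be read directly after Section~\ref{sec:prelim}.

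\section{Preliminaries}\label{sec:prelim}

Algebras and unadorned tensor products are over $\C$. Matrix units are denoted $e_{ab}$.

\subsection{Free rational functions}
A \dfn{rational expression} is built from scalars and the $x_j$ by sums, products and inverses. Its domain consists of the matrix tuples at which all the inverses exist. Two expressions with nonempty domains represent the same element of $\D$ if they agree wherever both are defined. The domain $\dom f$ of $f\in\D$ is the union of the domains of its representatives, and $f$ is \dfn{regular} at the points of $\dom f$. The functions regular at $X$ form an algebra on which evaluation at $X$ is a homomorphism. A tuple or matrix is regular where all its entries are.

The domain of an expression, if nonempty, is large. The intersection of two large sets is large, because if they are nonempty in sizes $n$ and $n'$, then both are open and dense in size $nn'$. Thus we may always shrink a large set so that finitely many given functions are regular on it.

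We use three standard facts; see \cite[Section~4.5]{Coh95}, \cite{KVV12} and \cite{CR99}.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Let $F\to R$ be a homomorphism of algebras. If every square matrix over $F$ that is invertible over $\D$ is sent to an invertible matrix, then the homomorphism extends uniquely to $\D$.
\item\label{R2} A square matrix over $\D$ with one invertible value is invertible over $\D$. An invertible matrix over $\D$ has invertible values on a large set.
\item\label{R3} Every $f\in\D$ can be written $cA^{-1}b$, where $c$ and $b$ are a scalar row and column, and $A=A_0+\sum_jx_jA_j$ has scalar matrix coefficients and is invertible over $\D$.
\end{enumerate}
Write $\E=\D^{\op}$. We evaluate $v\in\E$ at $Y$ as the transpose $v(Y)^T$, so that evaluation is multiplicative. By transposition, \ref{R2} holds for matrices over $\E$.

\subsection{The Jacobian matrix}
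A $\D$-bimodule is a left module over $\D^e=\D\otimes\E$, with $(u\otimes v)\cdot h=uhv$. The value of $\sum_\alpha u_\alpha\otimes v_\alpha\in\D^e$ at $X\in M_m(\C)^g$ and $Y\in M_n(\C)^g$ is the operator
\[
H\mapsto\sum_\alpha u_\alpha(X)Hv_\alpha(Y)\qquad\text{on } M_{m\times n}(\C).
\]
Its matrix is $\sum_\alpha u_\alpha(X)\otimes v_\alpha(Y)^T$. Two ways of writing the same element have the same values for all $X,Y$ in some large set, as one sees by choosing a basis for the span of the functions involved. Hence any identity in $\D^e$ can be evaluated on a large set. Elements of $F^e=F\otimes F^{\op}$ can be evaluated everywhere.

Let $\partial_j:\D\to\D^e$ be the derivation with $\partial_jx_j=1\otimes1$ and $\partial_jx_i=0$ for $i\neq j$. It exists by \ref{R1}, applied to a ring of triangular $2\times2$ matrices. On words, $\partial_jw=\sum_{w=ux_jv}u\otimes v$. The \dfn{Jacobian matrix} of $r\in\D^g$ is $J_r=(\partial_jr_i)_{i,j}$. For polynomials this is the matrix of \cite{DL82}, which up to conventions is the hypo-Jacobian matrix of \cite{Aug19}. If $\eta$ is a $\C$-linear derivation from $\D$ to a $\D^e$-module, then
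\begin{equation}\label{eq:chain}
\eta(r_i)=\sum_j(J_r)_{ij}\cdot\eta(x_j),
\end{equation}
since two derivations that agree on the $x_j$ are equal. The same holds over $F$.

Induction on expressions gives the familiar formula
\begin{equation}\label{eq:block}
r\begin{pmatrix}X&H\\0&Y\end{pmatrix}=\begin{pmatrix}r(X)&J_r(X,Y)H\\0&r(Y)\end{pmatrix}.
\end{equation}
It holds for all $X,Y$ in a suitable large set and all $g$-tuples $H$ of the appropriate shape. If $r$ is polynomial it holds for all $X,Y$. On the same set $Dr(X)=J_r(X,X)$, and $Dr(X\oplus Y)$ acts on upper right blocks as $J_r(X,Y)$. The use of \eqref{eq:block} to pass from injectivity to nonsingularity comes from \cite{HKM11,Pas14}.

\section{Invertible matrices over $\D^e$}\label{sec:units}

\subsection{Separation of variables}

\begin{lemma}\label{lem:separate}
Let $V_1,V_2$ be finite-dimensional complex vector spaces with open dense subsets $U_1,U_2$. A polynomial $f$ on $V_1\times V_2$ with no zero in $U_1\times U_2$ has the form $f(X,Y)=f_1(X)f_2(Y)$.
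\end{lemma}

\begin{proof}
Otherwise some irreducible factor $h$ of $f$ has a nonzero partial derivative $h_1$ in an $X$-direction and a nonzero partial derivative $h_2$ in a $Y$-direction. As $h$ is prime and divides neither $h_1$ nor $h_2$, the set
\[
W=\{h=0,\ h_1h_2\ne0\}
\]
is a nonempty complex manifold. Both projections $W\to V_i$ are submersions, hence open maps. The preimages of $U_1$ and $U_2$ are therefore open and dense in $W$. A point in both is a zero of $f$ in $U_1\times U_2$.
\end{proof}

\subsection{Pencils with constant determinant}
We need a theorem of Levitzki \cite{Lev31}; see also \cite[Chapter~VIII]{Jac64}.

\begin{thmx}\label{thm:Levitzki}
If $\mathfrak n$ is a subring, without identity, of a matrix ring over a skew field and every element of $\mathfrak n$ is nilpotent, then $\mathfrak n^k=0$ for some $k$.
\end{thmx}

\begin{lemma}\label{lem:finite}
Let $T_1,\dots,T_\gamma\in M_\ell(\E)$ be regular on a large set $\Omega$. Suppose that for all $h$, $n$ and $Z\in M_h(\C)^\gamma$, the function
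\[
Y\mapsto\det\Big(I-\sum_\nu Z_\nu\otimes T_\nu(Y)\Big)
\]
is constant on $\Omega[n]$. Then the unital $\C$-algebra generated by $T_1,\dots,T_\gamma$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $R=\C\langle z_1,\dots,z_\gamma\rangle$ and take a nonempty word $w=z_{\nu_1}\cdots z_{\nu_h}$. Put $Z_\nu=\sum_{i:\nu_i=\nu}e_{i,i+1}$, with indices modulo $h$, and let $\Sigma(Y)=\sum_\nu Z_\nu\otimes T_\nu(Y)$. The hypothesis, applied to $tZ$ for all $t\in\C$, shows that the characteristic polynomial of $\Sigma(Y)$ is constant on $\Omega[n]$. Since
\[
\tr\Sigma(Y)^h=h\tr w(T(Y)),
\]
it follows that $\tr f(T(Y))$ is constant on $\Omega[n]$ for each $f\in R$. If $Y\in\Omega[n]$ and $Y'\in\Omega[n']$, then comparing $Y^{\oplus n'}$ with $(Y')^{\oplus n}$ gives
\begin{equation}\label{eq:traces}
\frac1n\tr f(T(Y))=\frac1{n'}\tr f(T(Y')).
\end{equation}

Fix $Y'\in\Omega$ and let $\mathfrak a=\{f\in R:f(T(Y'))=0\}$, an ideal of finite codimension. Let $f\in\mathfrak a$. By \eqref{eq:traces} all positive powers of $f(T(Y))$ have trace zero, so $f(T(Y))$ is nilpotent for every $Y\in\Omega$. By Fitting's lemma over the skew field $\E$, we can write
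\[
G^{-1}f(T)G=S_1\oplus S_0
\]
with $G$ and $S_1$ invertible and $S_0$ nilpotent. Evaluate at a point of $\Omega$ where $G^{\pm1}$, $S_1^{\pm1}$ and $S_0$ are regular. The left side becomes nilpotent while $S_1$ stays invertible, so the block $S_1$ is absent. Thus $f(T)$ is nilpotent.

By Theorem~\ref{thm:Levitzki}, some power $\mathfrak a^k$ vanishes at $T$, and it remains to see that $R/\mathfrak a^k$ is finite-dimensional. An ideal of finite codimension in a finitely generated algebra is finitely generated as a right ideal. Products of $i$ such generators generate $\mathfrak a^i$ as a right ideal. Hence each $\mathfrak a^i/\mathfrak a^{i+1}$ is a finitely generated module over the finite-dimensional algebra $R/\mathfrak a$.
\end{proof}

\subsection{The invertibility criterion}

\THMunits

\begin{proof}
If $M$ is invertible, evaluate $MM^{-1}=I$ on a large set. For the converse, let $M$ have size $k$ and let $\Omega$ be as stated. We regard $\D$ and $\E$ as commuting subalgebras of $\D^e$.

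\emph{Step 1: linearization.}
Write each entry of $M$ as a sum of simple tensors and apply \ref{R3} to every left factor. Taking the direct sum of the pencils gives $M=CA^{-1}B$, where $A$ is a pencil as in \ref{R3}, $C$ is a scalar matrix and $B$ is a matrix over $\E$. Set
\[
P=\begin{pmatrix}A&B\\C&0\end{pmatrix}=P_0+\sum_jx_jP_j,
\qquad P_0\in M_\ell(\E),\quad P_1,\dots,P_g\in M_\ell(\C).
\]
The Schur complement of $A$ is $-M$, so it suffices to invert $P$ over $\D^e$. After shrinking $\Omega$, the matrix $P_0$ is regular on $\Omega$, and
\[
P(X,Y)=I\otimes P_0(Y)+\sum_jX_j\otimes P_j\otimes I
\]
is invertible for all $X,Y\in\Omega$.

Suppose $\Omega[m]$ and $\Omega[n]$ are nonempty. On $M_m(\C)^g\times\Omega[n]$ the function $\det P(X,Y)$ is polynomial in $X$ and rational in $Y$. Multiply by a common denominator in $Y$, remove its zeros from $\Omega[n]$, and apply Lemma~\ref{lem:separate}. This shows that $\det P(X,Y)$ is a polynomial in $X$ times a rational function of $Y$. By continuity,
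\begin{equation}\label{eq:ratio}
\frac{\det P(X,Y)}{\det P(X',Y)}\quad\text{is independent of }Y\in\Omega[n]
\end{equation}
for every $X\in M_m(\C)^g$ and $X'\in\Omega[m]$.

\emph{Step 2: expansion about a matrix point.}
Fix $X^0\in\Omega$, of size $\sigma$, and let
\[
Q=I_\sigma\otimes P_0+\sum_jX^0_j\otimes P_j\in M_{\sigma\ell}(\E).
\]
Since $Q(Y)=P(X^0,Y)$ is invertible for $Y\in\Omega$, the matrix $Q$ is invertible over $\E$ by \ref{R2}. Introduce free variables $z_\nu$ indexed by $\nu=(j,a,b)$, with $1\le j\le g$ and $1\le a,b\le\sigma$. Put
\[
\tilde x_j=X_j^0+\sum_{a,b}z_{(j,a,b)}e_{ab}\in M_\sigma(\C\langle z\rangle),
\qquad T_{(j,a,b)}=-Q^{-1}(e_{ab}\otimes P_j).
\]
Substituting $\tilde x$ for $x$ in $P$, with the $z_\nu$ commuting with $\E$, gives
\begin{equation}\label{eq:monic}
P(\tilde x)=QL,\qquad L=I-\sum_\nu z_\nu T_\nu .
\end{equation}

Let $\Omega'\subset\Omega$ be a large set on which $Q^{-1}$ is regular. For a tuple $Z$ of $h\times h$ matrices, $\tilde x(Z)$ lies in $M_{h\sigma}(\C)^g$, and $\tilde x(0)=(X^0)^{\oplus h}\in\Omega$. For $Y\in\Omega'$, \eqref{eq:monic} yields
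\[
\det\Big(I-\sum_\nu Z_\nu\otimes T_\nu(Y)\Big)=\frac{\det P(\tilde x(Z),Y)}{\det P(\tilde x(0),Y)}.
\]
By \eqref{eq:ratio} and Lemma~\ref{lem:finite}, the unital $\C$-algebra $\mathcal B$ generated by the $T_\nu$ is finite-dimensional.

\emph{Step 3: inversion over a larger algebra.}
Let $\tilde\D$ be the free skew field on the $z_\nu$. Then $L$ lies in $\tilde\D\otimes\mathcal B$, which is a finite-dimensional left vector space over $\tilde\D$. In a basis of $\mathcal B$, right multiplication by $L$ has the matrix $I-\sum_\nu z_\nu R_\nu$ with scalar matrices $R_\nu$. Its value at $z=0$ is $I$, so it is invertible by \ref{R2}. Right multiplication by $L$ is thus bijective, and $L$ is a unit of $\tilde\D\otimes\mathcal B$. With $R=M_\sigma(\tilde\D)$, we conclude from \eqref{eq:monic} that $P(\tilde x)$ is invertible over $R\otimes\E$.

\emph{Step 4: descent.}
Let $G$ be a matrix over $F$ that is invertible over $\D$. It has an invertible value at a tuple whose size is a multiple of $\sigma$, and every such tuple has the form $\tilde x(Z)$. Hence $G(\tilde x)$ is invertible over $\tilde\D$. By \ref{R1}, $x\mapsto\tilde x$ extends to a homomorphism $\iota:\D\to R$, and $P(\tilde x)=(\iota\otimes\id)(P)$.

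Through $\iota$, the algebra $R$ is a left vector space over $\D$. Choose a left $\D$-linear map $\pi:R\to\D$ with $\pi(1)=1$. Then $\pi\otimes\id:R\otimes\E\to\D^e$ is left $\D^e$-linear. Applying it entrywise to $P(\tilde x)P(\tilde x)^{-1}=I$ produces a right inverse of $P$ over $\D^e$. A right $\D$-linear choice of $\pi$ produces a left inverse in the same way.
\end{proof}

\section{Free rational mappings}\label{sec:rational}

If $\dom f$ meets $M_n(\C)^g$, then $f\in\D$ determines an $n\times n$ matrix $f[n]$ of ordinary rational functions in $gn^2$ variables. The last assertion of Theorem~\ref{thm:rational}, and only that assertion, uses the following result of Porat and Vinnikov \cite{PV20}, which extends \cite{Vol17}. It combines two of their theorems: $\dom f$ equals the stable extended domain of $f$, and $Y\in\dom f$ if and only if $Y^{\oplus\sigma}\in\dom f$.

\begin{thmx}\label{thm:PV}
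Suppose $f\in\D$ is regular at some tuple of size $\sigma$, and let $Y\in M_n(\C)^g$. If for every $k\ge1$ the entries of $f[k\sigma n]$ are regular at $Y^{\oplus k\sigma}$, then $Y\in\dom f$.
\end{thmx}

\THMrational

\begin{proof}
(i)$\Rightarrow$(ii). Shrink the large set $\Omega$ in (i) so that \eqref{eq:block} holds on it. Suppose $X\in\Omega$ and $Dr(X)H=0$. Since $X\oplus X\in\Omega$ and $\Omega$ is open, the tuple $\left(\begin{smallmatrix}X&tH\\0&X\end{smallmatrix}\right)$ lies in $\Omega$ for small $t\neq0$. By \eqref{eq:block} it has the same image as $X\oplus X$. Hence $H=0$.

(ii)$\Rightarrow$(iii). Shrink the large set in the same way. For $X,Y$ in it, $Dr(X\oplus Y)$ is nonsingular, so its restriction $J_r(X,Y)$ is invertible. Now apply Theorem~\ref{thm:units}.

(iii)$\Rightarrow$(iv). Evaluating $J_r^{-1}$ shows that $Dr(X)$ is invertible on a large set $\Omega_1$, so each $r(\Omega_1[n])$ is open. Let $G$ be a matrix over $F$ that is invertible over $\D$. It has invertible values on a large set $\Omega_2$. If $\Omega_1[n]$ and $\Omega_2[n]$ are both nonempty, then $r(\Omega_1[n])$ meets $\Omega_2[n]$. Thus $G(r)$ has an invertible value and is invertible over $\D$. By \ref{R1} there is an endomorphism $\rho$ of $\D$ with $\rho(x_i)=r_i$. It is injective because $\D$ is a skew field.

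For surjectivity we use the derivation that underlies the criterion of Dicks and Lewin \cite{DL82}. Let $\mathbb K=\rho(\D)$ and define
\[
\eta:\D\to\D\otimes_{\mathbb K}\D,\qquad \eta(f)=f\otimes1-1\otimes f .
\]
This derivation vanishes on each $r_i$. By \eqref{eq:chain} and the invertibility of $J_r$, it vanishes on each $x_j$. If $x_j\notin\mathbb K$, then $1$ and $x_j$ are right linearly independent over $\mathbb K$, which forces $x_j\otimes1\ne1\otimes x_j$. So $\mathbb K$ contains every $x_j$, and $\mathbb K=\D$.

(iv)$\Rightarrow$(i). Write $s_j=c_jA_j^{-1}b_j$ as in \ref{R3}, with a pencil $A_j$ for each $j$. Applying $\rho$ gives $x_j=c_jA_j(r)^{-1}b_j$. Evaluated on a large set, these identities recover $X$ from $r(X)$.

Finally, suppose $r$ is injective on the large set $\Omega\subset\dom r$. Substituting one expression into another shows that
\begin{equation}\label{eq:compose}
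s(r(X))=\rho(s)(X)=X\qquad\text{whenever }X\in\dom r\text{ and }r(X)\in\dom s.
\end{equation}
Let $X\in\Omega[n]$, let $s$ be regular at some tuple of size $\sigma$, and put $N=k\sigma n$ with $k\geq1$. An injective holomorphic map between open subsets of spaces of equal dimension is biholomorphic onto an open set. Hence $r$ has a holomorphic inverse on the open set $r(\Omega[N])$, which contains $r(X)^{\oplus k\sigma}$. By \eqref{eq:compose}, this inverse agrees with $s[N]$ on a dense subset. A rational function that extends holomorphically across a point is regular there, so the entries of each $s_j[N]$ are regular at $r(X)^{\oplus k\sigma}$. Theorem~\ref{thm:PV} gives $r(X)\in\dom s$, and \eqref{eq:compose} completes the proof.
\end{proof}

\begin{remark}\label{rem:recover}
Let $p$ be a free polynomial mapping that is injective on all of $M(\C)^g$. By the commutative theorem it is surjective in each size. Theorem~\ref{thm:rational} then gives a free rational inverse that is regular everywhere. An everywhere regular free rational function is a polynomial \cite[Theorem~4.2]{KV17}, so Theorem~\ref{thm:Augat} follows.
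\end{remark}

\begin{example}\label{ex:square}
Let $g=1$ and $r=x^2$, which has no rational inverse. Take $S\subset\C$ with $S\cap(-S)=\varnothing$, and let $\Omega$ consist of the matrices with spectrum in $S$. This set is closed under direct sums. If $X,Y\in\Omega[n]$ and $X^2=Y^2$, then $X(X-Y)+(X-Y)Y=0$. The spectra of $X$ and $-Y$ are disjoint, so $X=Y$. When $S$ is the open right half-plane, $\Omega$ is open but not dense. When $S=\sqrt2+\mathbb Q+i\mathbb Q$, it is dense but not open.
\end{example}

\begin{example}\label{ex:sylvester}
Consider $p=(x_1,\,x_2-x_1x_2x_1)$, which also serves as a test case in \cite{Aug19}. In each size, $p$ is injective on the Zariski open dense set where $H\mapsto H-X_1HX_1$ is nonsingular. These sets are not closed under direct sums, and $p$ has no free rational inverse. Indeed, any large set contains tuples $X,Y$ of equal size with $Y_1=X_1^{-1}$, and then $J_p(X,Y)$ annihilates $(0,I)$. So it is not enough for a free mapping to be birational in every size.
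\end{example}

\section{A single matrix size}\label{sec:single}

We rely on the following criterion of Dicks and Lewin \cite{DL82} and Schofield \cite{Sch85}.

\begin{thmx}\label{thm:DLS}
A free polynomial mapping $p$ has a free polynomial inverse if and only if $J_p$ is invertible over $F^e$.
\end{thmx}

To invert $J_p$ we measure degrees with a central variable over a skew field, an idea taken from \cite{Aug19}. The optimal size comes from splitting $m+1$ into two block sizes, differently for each bidegree.

\subsection{Polynomial matrices over a skew field}
The next lemma substitutes for Cramer's rule. Its proof is the usual row reduction.

\begin{lemma}\label{lem:cramer}
Let $\mathbb S$ be a skew field, $t$ a central variable, and $M\in\mathrm{GL}_g(\mathbb S[t])$. Suppose the entries in row $i$ of $M$ have degree at most $\eps_i\ge0$, and put $\eps=\sum_i\eps_i$. Then $\deg(M^{-1})_{ji}\le\eps-\eps_i$ for all $i,j$.
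\end{lemma}

\begin{proof}
We induct on $\eps$. Let $M_i$ be row $i$ of $M$, and let $\bar M_i$ be its coefficient of $t^{\eps_i}$. Suppose first that the $\bar M_i$ are left linearly independent, as they are when $\eps=0$. Then $\deg\sum_ik_iM_i=\max_i(\deg k_i+\eps_i)$ for all $k_i\in\mathbb S[t]$. Applied to the rows of $M^{-1}$, this shows that its entries are constant.

Otherwise take a nontrivial relation $\sum_ic_i\bar M_i=0$. Choose $\nu$ with $c_\nu\ne0$ and $\eps_\nu$ maximal, and normalize so that $c_\nu=1$. Let $M'$ be obtained from $M$ by replacing row $\nu$ with $\sum_ic_it^{\eps_\nu-\eps_i}M_i$. Then $M'$ is invertible and its row $\nu$ has degree at most $\eps_\nu-1$; in particular $\eps_\nu\ge1$. By induction, $K=(M')^{-1}$ satisfies $\deg K_{j\nu}\le\eps-\eps_\nu$, and $\deg K_{ji}\le\eps-1-\eps_i$ for $i\ne\nu$. The bounds now follow from
\[
(M^{-1})_{j\nu}=K_{j\nu},\qquad (M^{-1})_{ji}=K_{ji}+K_{j\nu}c_it^{\eps_\nu-\eps_i}\quad(i\ne\nu).\qedhere
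\]
\end{proof}

\subsection{Inverting the Jacobian matrix}
The algebra $F^e$ is bigraded, with $u\otimes v$ of bidegree $(|u|,|v|)$ for words $u,v$. By degree we mean total degree. We use both halves of the Amitsur--Levitzki theorem \cite{AL50}: $M_a(\C)$ satisfies no polynomial identity of degree less than $2a$, and it satisfies the standard identity
\[
S_{2a}(x_1,\dots,x_{2a})=\sum_{\tau}\operatorname{sgn}(\tau)\,x_{\tau(1)}\cdots x_{\tau(2a)}.
\]

\begin{proposition}\label{prop:invert}
Let $p$ be a free polynomial mapping with nonconstant components. Put $\eps_i=\deg p_i-1$ and $\eps=\eps(p)$, and suppose $\eps<2m$. Assume that $J_p(X,Y)$ is invertible for all $X\in M_a(\C)^g$ and $Y\in M_b(\C)^g$ whenever $a,b\ge1$ and $a+b=m+1$. Then $J_p$ is invertible over $F^e$, and
\[
\deg(J_p^{-1})_{ji}\le\eps-\eps_i\qquad\text{for all }i,j.
\]
\end{proposition}

\begin{proof}
Write $J=J_p$. Row $i$ of $J$ has degree at most $\eps_i$. Taking $X=0$ and $Y=0$ shows that the constant term of $J$ is invertible. So $J$ has an inverse $K$ over the completion of $F^e$ with respect to degree. Let $\hat K_{ji}$ be the sum of the homogeneous components of $K_{ji}$ of degree at most $\eps-\eps_i$. The entries of
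\[
\Delta=\hat KJ-I
\]
have degree at most $\eps$. It suffices to prove $\Delta=0$, since then $\hat K=K$.

Fix $a,b\ge1$ with $a+b=m+1$. We first show that $\Delta(X,Y)=0$ for $X\in M_a(\C)^g$ and $Y\in M_b(\C)^g$. Let $U_a,V_a$ be the clock and shift matrices, which generate $M_a(\C)$ and commute up to a primitive $a$th root of unity. With commuting variables $\xi_1,\dots,\xi_4$, consider the unital algebras
\[
\mathcal Q_1=\C\langle\xi_1U_a,\xi_2V_a\rangle,\qquad
\mathcal Q_2=\C\langle\xi_3U_b,\xi_4V_b\rangle,\qquad
\mathcal Q=\mathcal Q_1\otimes\mathcal Q_2\subset M_{ab}(\C[\xi]).
\]
The four generators of $\mathcal Q$ commute up to nonzero scalars, and their ordered monomials form a basis. Thus $\mathcal Q$ is an iterated skew polynomial ring. It is a Noetherian domain and so has a skew field of fractions $\mathbb S$.

Setting every $\xi_i=1$ maps $\mathcal Q_1$ onto $M_a(\C)$ and $\mathcal Q_2$ onto $M_b(\C)$. Choose tuples $\hat X,\hat Y$ that specialize to $X,Y$, with $\hat X_j\in\mathcal Q_1$ and $\hat Y_j^T\in\mathcal Q_2$. Then
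\[
\psi:F^e\to\mathcal Q[t],\qquad\psi(u\otimes v)=u(t\hat X)\otimes v(t\hat Y)^T,
\]
is a homomorphism that sends the component of degree $n$ into $\mathcal Qt^n$. It extends to the completion, with values in $\mathcal Q[[t]]$.

Regard $\psi(J)$ as a matrix of size $gab$ over $\C[\xi,t]$. By hypothesis its determinant has no zeros, so the determinant is a nonzero constant and the inverse is polynomial in $t$. This inverse is $\psi(K)$, whose entries have coefficients in $\mathcal Q$. Hence $\psi(J)\in\mathrm{GL}_g(\mathbb S[t])$. Lemma~\ref{lem:cramer} gives $\psi(K)=\psi(\hat K)$, that is, $\psi(\Delta)=0$. Setting $t$ and every $\xi_i$ equal to $1$ yields $\Delta(X,Y)=0$.

By scaling $X$ and $Y$ separately, we see that each bihomogeneous component of $\Delta$ vanishes on $M_a(\C)^g\times M_b(\C)^g$ for all such $a,b$. Consider the component of bidegree $(\alpha,\beta)$, where $\alpha+\beta\le\eps<2m$. Choose
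\[
a=\lfloor\alpha/2\rfloor+1,\qquad b=m-\lfloor\alpha/2\rfloor .
\]
Then $a+b=m+1$, $2a>\alpha$ and $2b\ge2m-\alpha>\beta$; in particular $b\geq1$. The words of length $\alpha$ are therefore linearly independent as functions on $M_a(\C)^g$, and those of length $\beta$ are linearly independent on $M_b(\C)^g$. Their tensor products are linearly independent on $M_a(\C)^g\times M_b(\C)^g$, so the component is zero.
\end{proof}

\THMsingle

\begin{proof}
Clearly (iii) implies (i) and (ii). Let $X,Y$ have sizes $a,b\geq 1$ with $a+b=m+1$, and suppose $J_p(X,Y)H=0$. By \eqref{eq:block}, the tuples $\left(\begin{smallmatrix}X&H\\0&Y\end{smallmatrix}\right)$ and $X\oplus Y$ have the same image, and $\left(\begin{smallmatrix}0&H\\0&0\end{smallmatrix}\right)$ lies in the kernel of $Dp(X\oplus Y)$. Either of (i) and (ii) thus forces $H=0$. Proposition~\ref{prop:invert} and Theorem~\ref{thm:DLS} now give (iii).

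For sharpness take $g=2m$ and
\[
p=\big(x_1+S_{2m}(x_1,\dots,x_{2m}),\ x_2,\ \dots,\ x_{2m}\big).
\]
Here $\eps(p)=2m-1$, and $p$ is the identity on $M_m(\C)^g$. The only nonzero entry in the first column of $J_p$ is $1+\partial_1S_{2m}$, which has positive degree. Since $F^e$ is a graded domain, this entry has no left inverse. Hence $J_p$ is not invertible, and $p$ has no free polynomial inverse.
\end{proof}

\begin{remark}
The least size that tests all mappings of excess at most $2m-1$ is therefore exactly $m+1$. For excess $2m$ the theorem uses size $m+2$, and we have not decided whether $m+1$ suffices.
\end{remark}

\section{The degree of the inverse}\label{sec:degree}

The entries of $J_p^{-1}$ have small degree in $x$, yet they record every way of cutting a word of the inverse mapping in two. We compare these two descriptions by a dimension count, in the spirit of Hankel rank arguments \cite{BR11}.

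\THMdegree

\begin{proof}
Put $e=(g-1)(d-1)$ and $K=J_p^{-1}$. The hypotheses of Proposition~\ref{prop:invert} hold for all large $m$, so the entries of $K$ have degree at most $e$.

The $p_i$ freely generate $F$. Thus each $f\in F$ has a degree $\deg_pf$ in these generators as well as its usual degree $\deg_xf$. Let $V_a$ and $W_a$ be the spaces of polynomials with $\deg_x\le a$ and $\deg_p\le a$ respectively, with $V_{-1}=W_{-1}=0$. Choose a basis $\{f_\alpha\}$ of $F$ such that every $V_a$ and every $W_a$ is spanned by a subset of it. Such a basis is obtained by joining bases of complements of $V_{a-1}\cap W_b+V_a\cap W_{b-1}$ in $V_a\cap W_b$.

Fix $j$, let $N=\deg q_j$, and write $x_j=q_j(p)=\sum_wc_w\,w(p)$. Apply \eqref{eq:chain} to the partial derivative with respect to the generator $p_i$. This shows that $K_{ji}$ is that derivative of $x_j$, so
\begin{equation}\label{eq:cuts}
K_{ji}=\sum_{u,v}c_{ux_iv}\;u(p)\otimes v(p),
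\end{equation}
where $u$ and $v$ run over words. Now expand $K_{ji}$ in the basis $f_\alpha\otimes f_\beta$. By the degree bound on $K$ and by \eqref{eq:cuts}, each term that occurs satisfies
\[
\deg_xf_\alpha+\deg_xf_\beta\le e,\qquad \deg_pf_\alpha+\deg_pf_\beta\le N-1 .
\]

Choose a word $w$ of length $N$ with $c_w\ne0$. For $0\le k\le N-1$, write $w=ux_iv$ with $|u|=k$. The tensor $u(p)\otimes v(p)$ occurs in \eqref{eq:cuts}. Some term $f_\alpha\otimes f_\beta$ of $K_{ji}$ must therefore have $\deg_pf_\alpha\ge k$ and $\deg_pf_\beta\ge N-1-k$, and then equality holds in both. For this term, either $f_\alpha\in V_{\lfloor e/2\rfloor}$ or $f_\beta\in V_{\lceil e/2\rceil-1}$. In either case the $p$-degree of that basis element determines $k$. Counting the $N$ values of $k$ gives
\[
N\le\dim V_{\lfloor e/2\rfloor}+\dim V_{\lceil e/2\rceil-1}<4g^{e/2},
\]
because $\dim V_a=1+g+\dots+g^a<2g^a$.
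\end{proof}

\begin{example}\label{ex:triangular}
Let
\[
p=(x_1,\ x_2+x_1^d,\ \dots,\ x_g+x_{g-1}^d).
\]
Its inverse is given by $q_1=x_1$ and $q_i=x_i-q_{i-1}^d$, and has degree $d^{g-1}$. For $g\ge3$ and large $d$ this exceeds the bound $(3^g\prod_{i=1}^gi^3)(d-1)+1$ stated in the arXiv version of \cite{Aug19}. The argument there uses the inequality $\deg q\le\deg J_p^{-1}+1$, whose two sides are $d^2$ and $2d-1$ in this example when $g=3$.
\end{example}

The largest possible degree of the inverse thus lies between $d^{g-1}$ and $4g^{(g-1)(d-1)/2}$. Its exact value remains open.

\end{document}
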